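\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cory}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\newtheorem{exam}[theo]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\newcommand{\remark}{\medskip\noindent{\bf Remark:\ }}

\title{ON THE RIGIDITY OF BRILLOUIN ZONES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Brillouin zones of a closed Riemannian manifold are cut out of its universal cover by the mediatrices between one lift of a base point and all the other lifts. In the absence of conjugate points, the same mediatrices describe Peixoto's focal decomposition. We prove that in variable negative curvature, and in every dimension, the topology of this pattern determines the geometry. If the patterns of two manifolds are homeomorphic, then their universal covers are isometric up to scale. For almost every base point, so are the manifolds themselves.

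It follows that focally equivalent closed manifolds of negative curvature are homothetic. This answers a question of Kwakkel, and confirms his conjecture for hyperbolic surfaces. The proof also covers all closed surfaces of negative Euler characteristic without conjugate points.
\end{abstract}

\section{Introduction}

Fix one atom of a crystal, and draw the planes which bisect the segments joining it to the other atoms. These planes cut space into cells, and the cells lying behind exactly $i-1$ planes make up the $i$-th \emph{Brillouin zone}. Bieberbach \cite{Bi} showed that each zone of a lattice is a fundamental domain (see also \cite{Jo}). Veerman, Peixoto, Rocha and Sutherland \cite{VPRS} extended the construction and this result to discrete sets in metric spaces, with \emph{mediatrices}, or equidistant sets, in place of planes.

One of their motives was the focusing of geodesics. Let $p$ be a point of a closed Riemannian manifold $M$, and let $\sigma_i(p)$ be the set of $v\in T_pM$ for which exactly $i$ geodesics of length $|v|$ join $p$ to $\exp_pv$. This partition of $T_pM$ is the \emph{focal decomposition} of Peixoto and Kupka \cite{Pe,KP}. If $M$ has no conjugate points, then $T_pM$ is its universal cover, and $\sigma_i(p)$ consists of the points on exactly $i-1$ mediatrices.

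How much of the metric survives if we keep only the topology of this picture? A bounded part of the picture can be flexible. Kupka, Peixoto and Pugh \cite{KPP} conjectured that the focal decomposition of a generic metric is locally stable, and Peixoto and Pugh \cite{PP} proved this for surfaces without conjugate points. The picture as a whole behaves differently. Kwakkel, Martens and Peixoto \cite{KMP}, who made the question above their central problem, showed that focally equivalent flat tori are homothetic, that is, isometric up to a constant factor. Kwakkel \cite{Kw} then showed that focally equivalent closed hyperbolic surfaces are commensurable, and generically isometric. He conjectured that they are always isometric, and asked what happens in variable negative curvature and, beyond that, in nonpositive curvature. To our knowledge, rigidity has so far been proved only in constant curvature.

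\medskip
We settle the negatively curved case in all dimensions. \emph{If two closed manifolds of negative curvature are focally equivalent, then they are homothetic.} Much less than a focal equivalence is needed. A homeomorphism between two single tangent spaces which respects $\sigma_1$ already forces the universal covers to be homothetic, by a map matching the lifts of the base points (Theorem~\ref{main}). The homeomorphism is not assumed to be smooth, or equivariant, or to come from a map between the manifolds.

\medskip
The argument of \cite{Kw} rests on the fact that distant zones of a hyperbolic surface are nearly round. In variable curvature there is no such fact to start from. The number of orbit points in a large ball depends on its center through the Margulis function \cite{Ma}, so the index of a zone determines its distance from the base point only up to a bounded error. We remove this error by a maximum principle. Seen from far away, the base point becomes a point at infinity, and the mediatrices become a continuous family of hypersurfaces carrying a measure. If the error were too large somewhere, we could build sets of mediatrices whose measure grows exponentially, but which spread too slowly to have such measure (Proposition~\ref{key}).

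Three ideas are taken from earlier work. Proposition~\ref{labels} adapts the Plane Lemma of \cite{KMP} to curved mediatrices. The use of orbit counts to control the homeomorphism, and the passage from equal orbits to commensurable groups, come from \cite{Kw}. Magnifying a boundary map at a typical point is familiar from proofs of Mostow rigidity, for example \cite{Tu}.

\medskip
Section~\ref{results} states the results. Section~\ref{counting} collects what we need about orbit counting. In section~\ref{webs} we show that a homeomorphism between two patterns distorts distances by a bounded amount, and in section~\ref{infinity} that the distortion dies out at infinity. Section~\ref{proofs} completes the proofs, and the last section shows by examples that the statements are sharp.

\section{Definitions and main results}\label{results}

All manifolds are connected, of dimension $n\ge2$, with $C^\infty$ metrics.

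\begin{defn}
A closed Riemannian manifold without conjugate points is a \emph{visibility manifold} if its fundamental group is word hyperbolic, and if in its universal cover no two distinct geodesic rays from one point stay a bounded distance apart.
\end{defn}

The name is Eberlein's \cite{Eb}; for this form of the hypotheses see \cite{Kn}. Closed manifolds of negative curvature belong to this class. So do those of nonpositive curvature with word hyperbolic fundamental group, and all closed surfaces without conjugate points of negative Euler characteristic \cite{Gr,Eb}.

\medskip
\noindent{\bf Notation:} From now on $M$ is a visibility manifold with base point $p$.
\begin{itemize}
\item $X$ is the universal cover, $\Gamma$ the deck group, $o$ a lift of $p$, and $S=\Gamma o$.
\item $|x|=d(o,x)$, and $N_r(x)$ is the open ball of radius $r$ about $x$.
\item Primes refer to a second visibility manifold $M'$ with base point $p'$.
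\item $C$ denotes a constant which may change from line to line, and $a\asymp b$ means $C^{-1}\le a/b\le C$.
\end{itemize}

\begin{defn}
The \emph{mediatrix} of two distinct points $a,c\in X$ is $L_{ac}=\{x: d(x,a)=d(x,c)\}$. For $s\in S\setminus\{o\}$ we write $L_s=L_{os}$. The \emph{web} is $W=\bigcup_sL_s$.
\end{defn}

Identify $T_pM$ with $X$ by $\exp_o$. The geodesics of length $|x|$ from $p$ to the projection of $x$ correspond to the points $s\in S$ with $d(x,s)=|x|$. So $\sigma_i(p)$ is the set of points on exactly $i-1$ of the $L_s$. In particular $\sigma_1(p)=X\setminus W$, the union of the open Brillouin zones of \cite{VPRS}.

Following \cite{KMP}, we call $M$ and $M'$ \emph{focally equivalent} if some homeomorphism $TM\to TM'$ takes fibers to fibers and preserves every $\sigma_i$. (We do not need the conditions on orientation and on the zero section imposed there.)

\begin{theo}\label{main}
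The following are equivalent.
\begin{itemize}
\item[(a)] Some homeomorphism $T_pM\to T_{p'}M'$ maps $\sigma_1(p)$ onto $\sigma_1(p')$. In other words, there is a homeomorphism $h:X\to X'$ with $h(W)=W'$.
\item[(b)] There is a homothety $F:X\to X'$ with $F(o)=o'$ and $F(S)=S'$.
\end{itemize}
\end{theo}

\begin{cory}\label{cor}
Let $M$ and $M'$ be visibility manifolds.
\begin{itemize}
\item[(i)] If (a) holds, then after rescaling $M$ and $M'$ have a common finite Riemannian cover. Given $(M,p)$, there are only finitely many such $(M',p')$ up to homothety.
\item[(ii)] Suppose $p$ lies outside a certain countable union of submanifolds of positive codimension, which depends only on $M$. Then (a) implies that there is a homothety $M\to M'$ taking $p$ to $p'$.
\item[(iii)] If $M$ and $M'$ are focally equivalent, they are homothetic.
\end{itemize}
\end{cory}

\remark A two-torus without conjugate points is flat \cite{Ho}. Hence (iii) and \cite{KMP} together show that any two focally equivalent closed orientable surfaces without conjugate points are homothetic. Part (i) shows that focal stability cannot hold on the whole tangent space: no negatively curved metric has a neighborhood on which the topological type of the focal decomposition at $p$ is constant.

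\section{Counting points near infinity}\label{counting}

Geodesics in $X$ are unique and minimizing, and $X$ is Gromov hyperbolic (see \cite{BH} for the standard facts used below). Let $\bar X=X\cup\partial X$. There is exactly one geodesic from $x\in X$ to any other $z\in\bar X$; let $v(x,z)$ be its initial unit vector. By uniqueness $v$ is continuous, and $v(x,\cdot)$ identifies $\partial X$ with a sphere.

For $z\in X$, the function $\beta_z=d(\cdot,z)-|z|$ has gradient $-v(\cdot,z)$. So as $z\to\xi\in\partial X$, it converges in $C^1$ on compact sets to the Busemann function $\beta_\xi$, with gradient $-v(\cdot,\xi)$. For $x\ne y$ we have
\begin{equation}\label{sup}
d(x,y)=\max_{\xi\in\partial X}\big(\beta_\xi(y)-\beta_\xi(x)\big),
\end{equation}
and the maximum is attained only at the end of the ray from $y$ through $x$.

Write $(y|z)_x=\frac12(d(x,y)+d(x,z)-d(y,z))$ and $(y|z)=(y|z)_o$. Then
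\begin{equation}\label{products}
\beta_z(x)=|x|-2(x|z),\qquad (y|z)_x=(y|z)+\tfrac12\big(\beta_y(x)+\beta_z(x)\big),\qquad 2(y|z)=-\min_X(\beta_y+\beta_z).
\end{equation}
For distinct $y,z\in\bar X$, the sum $\beta_y+\beta_z$ attains its minimum exactly on the geodesics joining them. (On such a geodesic use the triangle inequality; at a minimum the two gradients are opposite.) These geodesics meet a fixed compact set when $y$ and $z$ vary slightly. So the last formula extends the product to a continuous function $\bar X\times\bar X\to[0,\infty]$, infinite only on the diagonal of $\partial X$. Hyperbolicity gives, for any base point $x$,
\begin{equation}\label{chain}
(z_0|z_i)_x\ \ge\ \min_{1\le l\le i}(z_{l-1}|z_l)_x-C\log(2i).
\end{equation}

We rescale $M$, and later $M'$, so that the volume entropy is $1$. Patterson's construction gives finite measures $\mu_x$ on $\partial X$ with $\gamma_*\mu_x=\mu_{\gamma x}$ for $\gamma\in\Gamma$, and $d\mu_x=e^{-\beta_\xi(x)}d\mu_o$ (see \cite{CKW,Kn}). We normalize them so that the total mass satisfies $\max_x\|\mu_x\|=1$. By a theorem of Coornaert \cite{Co}, for all $x$, $\xi$ and $r\ge0$,
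\begin{equation}\label{coornaert}
1+\#\big(S\cap N_r(x)\big)\asymp e^r,\qquad \mu_o\{\zeta:(\zeta|\xi)>r\}\asymp e^{-r}.
\end{equation}
The sets in the second formula are comparable to balls of a visual metric. Thus $\mu_o$ is doubling, has full support and no atoms, and the Lebesgue differentiation theorem holds for these sets.

Let $\cD\cong\bar X\times\R$ be the space of functions $\beta_z+a$, on which $\Gamma$ acts by $\gamma w=w\circ\gamma^{-1}$. Its subspace $\cH\cong\partial X\times\R$ consists of the \emph{horofunctions} $\beta_\xi+a$; we call $\xi$ the \emph{center}. The measure
\[ d\omega=e^a\,da\,d\mu_o(\xi) \]
on $\cH$ is $\Gamma$-invariant.

\begin{defn}\label{zoom}
Let $y_j\to\infty$ in $X$, and put $R_j=|y_j|$. Choose $g_j\in\Gamma$ with $d(g_jo,y_j)\le\operatorname{diam}M$, and put $o_j=g_j^{-1}o$. After passing to a subsequence, $o_j\to\eta\in\partial X$, and $b_j=d(\cdot,o_j)-R_j$ converges to a horofunction $b$ with center $\eta$. We call these data a \emph{zoom} along $y_j$.
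\end{defn}

By (\ref{products}), the following limits exist locally uniformly away from $\eta$:
\begin{align}
[y,z]&:=\lim\big((y|z)_{o_j}-R_j\big)=b(o)+(y|z)-(y|\eta)-(z|\eta),\label{bracket}\\
d\nu&:=\lim e^{R_j}d\mu_{o_j}=e^{2(\xi|\eta)-b(o)}\,d\mu_o.\label{nu}
\end{align}
The bracket inherits (\ref{chain}). Since $o_j\in S$, Fatou's lemma and (\ref{coornaert}) give
\begin{equation}\label{nuball}
\nu\{\zeta:[\zeta,\xi]>r\}\le Ce^{-r}\qquad(r\in\R,\ \xi\neq\eta).
\end{equation}

\begin{lem}\label{lebesgue}
Let $\xi_0$ be a Lebesgue point of a bounded Borel function $q$ on $\partial X$. Zoom along points $y_j$ of the ray from $o$ to $\xi_0$. Then $q\circ g_j\to q(\xi_0)$ in $L^1(K,\mu_o)$ for every compact $K\subset\partial X\setminus\{\eta\}$.
\end{lem}

\begin{proof}
For $\zeta\in K$ and large $j$, we have $(g_j\zeta|y_j)=(\zeta|g_j^{-1}y_j)_{o_j}\ge R_j-C_K$. Also $(y_j|\xi_0)=R_j$. So $g_jK$ lies in a ball about $\xi_0$ of measure $\asymp e^{-R_j}$, and
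\[ e^{R_j}\int_K|q\circ g_j-q(\xi_0)|\,d\mu_{o_j}=e^{R_j}\int_{g_jK}|q-q(\xi_0)|\,d\mu_o\to0. \]
Now use (\ref{nu}).
\end{proof}

In negative curvature, the next lemma is a weak form of the equidistribution theorems of Margulis \cite{Ma} and Roblin \cite{Ro}; see \cite{Wu} for related results on visibility manifolds. We give a direct proof, by an argument of the kind used to compute ratio sets.

\begin{lem}\label{equi}
Let $\omega_R=e^{-R}\sum_{s\in S}\delta_{d(\cdot,s)-R}$, a measure on $\cD$. Every sequence $R\to\infty$ has a subsequence along which $\omega_R\to\kappa\omega$ vaguely, for some $0<\kappa<\infty$.
\end{lem}

\begin{proof}
The function $d(\cdot,s)-R$ is the point $(s,|s|-R)$ of $\bar X\times\R$. By (\ref{coornaert}), a subsequence converges to a nonzero $\Gamma$-invariant measure $m$ on $\cH$. A point $s$ with $|s|<R+a$ and $(s|\xi)>r$ lies within $R+a-r+C$ of the point at distance $r$ on the ray from $o$ to $\xi$. Hence
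\[ m\big(\{\zeta:(\zeta|\xi)>r\}\times(-\infty,a)\big)\le Ce^{a-r}. \]
By (\ref{coornaert}) and the Vitali covering lemma, $m=\int m_\xi\,d\mu_o(\xi)$, with $m_\xi(-\infty,a)\le Ce^a$ for all $a$.

Convolve $m$ in the variable $a$ with a smooth bump function. The result is $P\omega$, where $P(\xi,a)$ is bounded, uniformly Lipschitz in $a$, and $\Gamma$-invariant almost everywhere. It suffices to prove that every such $P$ is constant almost everywhere, since we may then let the bump shrink.

Almost every $\xi_0$ is a Lebesgue point of $P(\cdot,a)$ for all rational $a$. Fix one, put $Q=P(\xi_0,\cdot)$, and zoom along the ray to $\xi_0$. The functions $P_j(w)=P(w-R_j)$ are $\Gamma$-invariant. So if $w$ has center $\xi\ne\eta$, then almost everywhere
\[ P_j(w)=P_j(g_jw)=P\big(g_j\xi,\ w(o_j)-R_j\big). \]
Here $w(o_j)-R_j\to\min(w+b)$ locally uniformly, by (\ref{products}). By Lemma~\ref{lebesgue} and the Lipschitz bound, $P_j(w)\to Q(\min(w+b))$ locally in measure. The limit is again invariant, and it is continuous. Therefore
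\[ Q(\min(w+b))=Q(\min(w+\gamma b)) \]
for all $\gamma\in\Gamma$ and all $w$ with center $\xi\ne\eta,\gamma\eta$.

Choose $\gamma$ with $\gamma\eta\ne\eta$. The two arguments of $Q$ differ by $2(\xi|\eta)-2(\xi|\gamma\eta)$ plus a constant. Adding constants to $w$ shows that this difference is a period of $Q$. It takes all large values as $\xi$ tends to $\eta$ along an arc, so $Q$ is constant. As $\xi_0$ was almost arbitrary, $P$ does not depend on $a$. Then $P=P_j\to Q$, so $P$ is constant.
\end{proof}

\section{Homeomorphisms of the web}\label{webs}

\begin{lem}\label{mediatrix}
Let $a\ne c$. Then $L_{ac}$ is a connected smooth hypersurface whose complement has two components, and the set $\{\xi\in\partial X:\beta_\xi(a)<\beta_\xi(c)\}$ is connected. Any two of the $L_s$ are transversal, and a compact set meets only finitely many of them.
\end{lem}

\begin{proof}
Let $q=d(\cdot,c)-d(\cdot,a)$. It is nondecreasing along rays from $c$ and nonincreasing along rays from $a$. So the sets $\{q<0\}$, $\{q\le0\}$, $\{q>0\}$ and $\{q\ge0\}$ are star-shaped. If two closed connected sets cover $\R^n$, their intersection is connected; this applies to $L_{ac}$.

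At $x\in L_{ac}$ the vectors $v(x,a)$ and $v(x,c)$ are distinct. So $q$ has positive derivative there along the ray from $c$, and $L_{ac}$ is smooth. Along the ray from $c$ to $\xi$, the function $q$ tends to $\beta_\xi(c)-\beta_\xi(a)$. Hence the set in the statement is the radial projection of $L_{ac}$ from $c$, and is connected.

At $x\in L_s\cap L_t$, the normals are $v(x,s)-v(x,o)$ and $v(x,t)-v(x,o)$. They are independent, because three points of a sphere are never collinear. Finally, $L_s$ lies at distance $|s|/2$ from $o$.
\end{proof}

From here until the end of the proof of Theorem~\ref{main}, $h:X\to X'$ is a homeomorphism with $h(W)=W'$.

\begin{prop}\label{labels}
There is a bijection $\phi:S\setminus\{o\}\to S'\setminus\{o'\}$ with $h(L_s)=L_{\phi s}$. For all but finitely many $s$,
\begin{equation}\label{sign}
d(x,s)-|x|\quad\text{and}\quad d(hx,\phi s)-|hx|\quad\text{have the same sign for every }x\in X.
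\end{equation}
\end{prop}

\begin{proof}
Let $\Delta$ be the union of the $(n-2)$-manifolds $L_s\cap L_t$, $s\ne t$. By invariance of domain, $\Delta$ is the set where $W$ is not locally a topological manifold. So $h(\Delta)=\Delta'$.

Call $x\in\Delta$ \emph{regular} if all the manifolds $L_s\cap L_t$ through $x$ coincide near $x$. The set $Y$ of the other points of $\Delta$ is closed. It lies in the union of the sets $\partial_A(A\cap B)$, where $A$ and $B$ are two of these manifolds and $\partial_A$ denotes the boundary in $A$. Each such set is closed and nowhere dense in $A$, so it has topological dimension at most $n-3$. By the sum theorem, the same holds for $Y\cup h^{-1}(Y')$. Such a set cannot disconnect a connected $(n-1)$-manifold \cite[Ch.~III, IV]{HW}. Hence $L_s^*=L_s\setminus(Y\cup h^{-1}Y')$ is connected, and dense in $L_s$.

We claim that each $x\in L_s^*$ has a neighborhood in $L_s$ which $h$ maps into a single mediatrix. This is clear if $x\notin\Delta$. Otherwise both $x$ and $hx$ are regular. By transversality, the web near $x$ is homeomorphic to the product of $\R^{n-2}$ with a finite number of lines through the origin of $\R^2$. The local components of $W\setminus\Delta$ and of $X\setminus W$ at $x$ alternate around a cycle, in which the two halves of a mediatrix are antipodal. The same holds at $hx$, and $h$ induces an isomorphism of cycles. This preserves antipodes, which proves the claim.

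The mediatrix in the claim is unique, since $\Delta'$ has dimension at most $n-2$. By connectedness it is the same for all $x\in L_s^*$, so $h(L_s)$ lies in one mediatrix. Applying this also to $h^{-1}$ gives $\phi$. Property (\ref{sign}) holds unless $L_{\phi s}$ separates $h(o)$ from $o'$, which happens for finitely many $s$.
\end{proof}

Write $\bar s$ for the midpoint of the segment from $o$ to $s$, and likewise in $X'$.

\begin{prop}\label{rough}
For all $x,y\in X$ and $s\in S\setminus\{o\}$,
\[ (hx|hy)=(x|y)+O(1),\qquad d(h\bar s,\overline{\phi s})=O(1). \]
In particular $|hx|=|x|+O(1)$ and $d(hx,hy)=d(x,y)+O(1)$.
\end{prop}

\begin{proof}
Let $z$ be the point between $x$ and $y$ with $d(x,z)=|x|-(x|y)$, so that $d(y,z)=|y|-(x|y)$. By the triangle inequality and the thinness of triangles,
\[ N_{(x|y)}(z)\subset N_{|x|}(x)\cap N_{|y|}(y)\subset N_{(x|y)+C}(z). \]
So $1+\#(S\cap N_{|x|}(x)\cap N_{|y|}(y))\asymp e^{(x|y)}$ by (\ref{coornaert}). By (\ref{sign}), this count differs by a bounded amount from the corresponding count for $hx$ and $hy$. This proves the first formula. Its consequences follow by taking $x=y$ and using the definition of the product.

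If $x\in L_s$, then $(x|s)=|\bar s|$. So the segment from $o$ to $x$ passes within $C$ of $\bar s$, and $|x|=|\bar s|+d(x,\bar s)+O(1)$. Applied in $X'$ to $h\bar s\in L_{\phi s}$, this gives
\[ |\bar s|=|\overline{\phi s}|+d(h\bar s,\overline{\phi s})+O(1). \]
By symmetry $|\overline{\phi s}|\ge|\bar s|-C$, and the second formula follows.
\end{proof}

Thus $h$ extends to a homeomorphism $\psi:\partial X\to\partial X'$, which also preserves products up to $O(1)$. By (\ref{coornaert}), there is a Borel function $k\asymp1$ with
\begin{equation}\label{k}
\mu'_{o'}(\psi E)=\int_Ek\,d\mu_o\qquad\text{for all Borel sets }E\subset\partial X.
\end{equation}

\section{Mediatrices seen from infinity}\label{infinity}

Fix a zoom along a sequence $y_j$. We first describe the limits of the mediatrices based at $o_j$.

A \emph{vertical line} is a complete geodesic issuing from $\eta$, parametrized by $b$. Each point of $X$ lies on exactly one. For $\xi\ne\eta$, let $w_\xi$ be the horofunction with center $\xi$ and $\min(w_\xi+b)=0$. The set $\cH_\eta$ of horofunctions with center other than $\eta$ then has coordinates $\langle\xi,t\rangle=w_\xi+2t$. From (\ref{products}), (\ref{bracket}) and (\ref{nu}) we get
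\begin{equation}\label{coords}
[y,\xi]=\tfrac12\big(b(y)-w_\xi(y)\big),\qquad d\mu_y=e^{-w_\xi(y)}d\nu,\qquad d\omega=2e^{2t}\,dt\,d\nu(\xi).
\end{equation}
The first formula shows that $[\cdot,\xi]$ is nondecreasing along vertical lines.

\begin{defn}
Let $w=\langle\xi,t\rangle$. Its \emph{height} is $t(w)=t$, and its \emph{mediatrix} is
\[ L(w)=\{y:w(y)=b(y)\}=\{y:[y,\xi]=t\}. \]
A \emph{foot} of $w$ is a point with $b=t$ on a vertical line ending at $\xi$.
\end{defn}

On $L(w)$ we have $b=\frac12(w+b)\ge t$, with equality exactly at the feet. The feet of $w$ form a nonempty compact set, which depends upper semicontinuously on $w$. (In negative curvature there is only one foot.)

Now choose $g_j'\in\Gamma'$ with $d(g_j'o',hy_j)\le\operatorname{diam}M'$, and put
\[ h_j=g_j'^{-1}hg_j,\qquad o_j'=g_j'^{-1}o',\qquad b_j'=d(\cdot,o_j')-R_j. \]
By Proposition~\ref{rough}, $h_j(o)$ and $b_j'(o')$ are bounded, and the $h_j$ preserve distances up to a uniform constant. Passing to a subsequence, we may assume that $b_j'$ tends to a horofunction $b'$ with center $\eta'$. Then (\ref{bracket})--(\ref{nuball}) and everything just said apply to $X'$ as well. By Lemma~\ref{equi} we may also assume that
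\[ \omega_{R_j}\to m=\kappa\omega,\qquad \omega'_{R_j}\to m'=\kappa'\omega'. \]

\begin{lem}\label{limit}
Along a further subsequence, the following hold.
\begin{itemize}
\item[(i)] There is a measure $\pi$ on $\cH_\eta\times\cH'_{\eta'}$ with marginals $m$ and $m'$, whose support projects properly onto each factor. We call $w$ and $w'$ \emph{related} if $(w,w')$ lies in this support.
\item[(ii)] The $h_j$ converge locally uniformly to a homeomorphism $f:X\to X'$. It maps vertical lines onto vertical lines, preserving their direction, and $u=b'\circ f-b$ is bounded. Moreover $f$ extends to the boundaries, $f\eta=\eta'$, and the boundary maps $\psi_j$ of $h_j$ converge uniformly to $f$.
\item[(iii)] If $w$ and $w'$ are related, then $f(L(w))=L(w')$.
\end{itemize}
\end{lem}

\begin{proof}
For $s\in S\setminus\{o\}$ put
\[ w_{j,s}=d(\cdot,g_j^{-1}s)-R_j,\qquad w'_{j,s}=d(\cdot,g_j'^{-1}\phi s)-R_j,\qquad \pi_j=e^{-R_j}\sum_s\delta_{(w_{j,s},\,w'_{j,s})}. \]
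Let $\cD_\eta=(\bar X\setminus\{\eta\})\times\R$. A sequence $w_{j,s_j}$ eventually stays in a compact subset of $\cD_\eta$ if and only if $|g_j^{-1}s_j|-R_j$ and $(g_j^{-1}s_j|o_j)$ are bounded. By hyperbolicity, this says that the midpoints $g_j^{-1}\bar s_j$ are bounded. By Proposition~\ref{rough}, that is equivalent to the same condition in $X'$. So $w_{j,s_j}$ stays in a compact subset of $\cD_\eta$ exactly when $w'_{j,s_j}$ stays in a compact subset of $\cD'_{\eta'}$. Consequently a vague limit $\pi$ of the $\pi_j$ on $\cD_\eta\times\cD'_{\eta'}$ has marginals $m$ and $m'$, and both projections of its support are proper. They are onto $\cH_\eta$ and $\cH'_{\eta'}$, since $m$ and $m'$ have full support there. This proves (i).

We may assume that the graphs of the $h_j$ converge, as closed sets, to a set $G\subset X\times X'$. It projects properly onto both factors. A related pair is a limit of pairs $(w_{j,s_j},w'_{j,s_j})$ with $|s_j|\to\infty$, so (\ref{sign}) gives
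\begin{equation}\label{sign2}
\big(w(x)-b(x)\big)\big(w'(x')-b'(x')\big)\ge0\qquad\text{if $(x,x')\in G$ and $w,w'$ are related.}
\end{equation}
Let $A_x=\{w\in\cH_\eta:w(x)<b(x)\}=\{\langle\xi,t\rangle:t<[x,\xi]\}$. The set where $w(x)=b(x)$ is $m$-null, and likewise in $X'$. So for $(x,x')$ and $(y,y')$ in $G$, (\ref{sign2}) and (i) give
\[ m(A_x\setminus A_y)=m'(A_{x'}\setminus A_{y'}). \]
The left side vanishes if and only if $[x,\xi]\le[y,\xi]$ for all $\xi\neq\eta$. By (\ref{coords}) and (\ref{sup}), this means $b(y)-b(x)=d(x,y)$, that is, $x$ equals or precedes $y$ on a vertical line. This relation is a partial order, and $G$ preserves it in both directions. By antisymmetry, $G$ is the graph of a bijection $f$. Since $G$ is closed with proper projections, $f$ is a homeomorphism and $h_j\to f$ locally uniformly. The vertical lines are the maximal chains of the order, so $f$ preserves them.

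The function $u$ is bounded because $b_j'(h_jx)-b_j(x)=|hg_jx|-|g_jx|$. The maps $h_j$ and $f$ preserve products up to a uniform constant, so $f$ extends to the boundaries and $\psi_j\to f$ uniformly. Following a vertical line backwards gives $f\eta=\eta'$. This proves (ii).

Finally, $w-b$ has nowhere vanishing gradient, so it takes both signs near every point of $L(w)$. By (\ref{sign2}), $f(L(w))\subset L(w')$. The reverse inclusion is symmetric.
\end{proof}

So far we do not know that $f$ takes feet to feet. This is the main point.

\begin{prop}\label{key}
Suppose that $k\circ g_j$ converges to a constant $k_0$ in $L^1(K,\mu_o)$, for every compact $K\subset\partial X\setminus\{\eta\}$. Then $f$ is an isometry, and
\[ k_0=\kappa'/\kappa,\qquad b'\circ f=b-\log k_0. \]
\end{prop}

\begin{proof}
By (\ref{k}), $\mu'_{o_j'}(\psi_jE)=\int_E(k\circ g_j)\,d\mu_{o_j}$. Multiply by $e^{R_j}$, test against continuous functions supported away from $\eta'$, and pass to the limit. This gives
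\begin{equation}\label{nunu}
\nu'(fE)=k_0\,\nu(E).
\end{equation}
Define $\lambda_0$ by $\kappa'k_0e^{2\lambda_0}=\kappa$. We will show that
\begin{equation}\label{heights}
t(w')=t(w)+\lambda_0\qquad\text{whenever $w$ and $w'$ are related.}
\end{equation}

Let $U(w)$ be the minimum of $u$ over the feet of $w$. It is bounded and lower semicontinuous. If $w$ is related to $w'$ and $y$ is a foot of $w$, then $fy\in L(w')$, so $t(w')\le b'(fy)=t(w)+u(y)$. Hence
\begin{equation}\label{upper}
t(w')\le t(w)+U(w).
\end{equation}
Fix $\eps>0$ and put $\lambda=\sup U-\eps$. The set $Z=\{U>\lambda\}$ is open and nonempty. Define $T:\cH_\eta\to\cH'_{\eta'}$ by $T\langle\zeta,r\rangle=\langle f\zeta,r+\lambda\rangle$. By (\ref{coords}) and (\ref{nunu}),
\begin{equation}\label{scale}
m'(TE)=e^{2(\lambda-\lambda_0)}\,m(E).
\end{equation}

\smallskip
\noindent\emph{Claim. If $z=\langle\zeta,r\rangle\in Z$ and $w=\langle\xi,t\rangle$ is related to $Tz$, then}
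\[ w\in Z,\qquad r-\eps\le t<r,\qquad [\zeta,\xi]\ge t. \]
Let $c$ be a vertical line ending at $\zeta$. Its point $c(r)$ is a foot of $z$, so $b'(fc(r))>r+\lambda$. The curve $f\circ c$ traces a vertical line ending at $f\zeta$. So there is $r_1<r$ with $b'(fc(r_1))=r+\lambda$, and then $fc(r_1)$ is a foot of $Tz$. By Lemma~\ref{limit}(iii), $c(r_1)\in L(w)$. Therefore $t\le r_1<r$, and $t=[c(r_1),\xi]\le[\zeta,\xi]$. On the other hand, (\ref{upper}) reads $r+\lambda\le t+U(w)$. Since $t<r$, this gives $U(w)>\lambda$. Since $U\le\lambda+\eps$, it also gives $r-t\le\eps$. The claim is proved.

\smallskip
Take a compact set $E_0\subset Z$ with $m(E_0)>0$. Let $E_{i+1}$ be the set of all $w$ related to some element of $TE_i$. These sets are compact by Lemma~\ref{limit}(i), and they lie in $Z$ by the claim. Using the marginals of $\pi$ and (\ref{scale}),
\[ m(E_{i+1})\ \ge\ \pi(\cH_\eta\times TE_i)\ =\ m'(TE_i)\ =\ e^{2(\lambda-\lambda_0)}m(E_i). \]

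We now bound $m(E_i)$ from above. By the claim, each element of $E_i$ ends a chain $\langle\xi_0,t_0\rangle,\dots,\langle\xi_i,t_i\rangle$ starting in $E_0$, with
\[ t_{l-1}-\eps\le t_l<t_{l-1},\qquad [\xi_{l-1},\xi_l]\ge t_l. \]
Fix $\xi_*\ne\eta$. By (\ref{chain}) there is a constant $C_0$, independent of $i$ and of the chain, such that
\[ t_i\le C_0,\qquad [\xi_*,\xi_i]>-C_0-i\eps-C\log(2i+2). \]
By (\ref{nuball}) and (\ref{coords}), $m(E_i)\le C_1e^{i\eps}(i+1)^C$, with $C_1$ independent of $i$.

Comparing the two bounds as $i\to\infty$ gives $2(\lambda-\lambda_0)\le\eps$. Letting $\eps\to0$ gives $\sup U\le\lambda_0$, so $t(w')\le t(w)+\lambda_0$ by (\ref{upper}). We have used only Lemma~\ref{limit} and (\ref{nunu}). These are symmetric in $X$ and $X'$, with $f^{-1}$, $k_0^{-1}$ and $-\lambda_0$ in place of $f$, $k_0$ and $\lambda_0$. So the opposite inequality holds too, and (\ref{heights}) is proved.

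\smallskip
For every $y$, the number $b(y)$ is the largest height of a $w$ with $y\in L(w)$. Every element of $\cH_\eta$ or $\cH'_{\eta'}$ is related to something. So (\ref{heights}) and Lemma~\ref{limit}(iii) give $b'\circ f=b+\lambda_0$.

Now let $\langle\xi,t\rangle$ be related to $w'$, and let $y$ be a foot of $\langle\xi,t\rangle$. Then $fy\in L(w')$ and $b'(fy)=t(w')$, so $fy$ is a foot of $w'$. The vertical line through $fy$ ends at $f\xi$, and hence $w'=\langle f\xi,t+\lambda_0\rangle$. Applying Lemma~\ref{limit}(iii) once more, and then (\ref{coords}), we get for all $y\in X$ and $\xi\ne\eta$
\begin{equation}\label{final}
[fy,f\xi]=[y,\xi]+\lambda_0,\qquad w_{f\xi}(fy)=w_\xi(y)-\lambda_0.
\end{equation}
By (\ref{sup}), $f$ is an isometry.

Lastly, (\ref{coords}), (\ref{nunu}) and (\ref{final}) give $\|\mu'_{fy}\|=k_0e^{\lambda_0}\|\mu_y\|$. Both masses have maximum $1$, so $\lambda_0=-\log k_0$. The definition of $\lambda_0$ then yields $k_0=\kappa'/\kappa$.
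\end{proof}

\begin{cory}\label{asymptotic}
\begin{itemize}
\item[(i)] Given $\eps>0$, for every $y$ with $|y|$ large enough there is an isometry $F_y:X\to X'$ which is within $\eps$ of $h$ on $N_2(y)$.
\item[(ii)] There is a constant $\lambda_0$ such that $(\psi\xi|\psi\zeta)-(\xi|\zeta)\to\lambda_0$ as $(\xi|\zeta)\to\infty$, uniformly over distinct $\xi,\zeta\in\partial X$.
\end{itemize}
\end{cory}

\begin{proof}
Fix one sequence $R_j\to\infty$ along which $\omega_{R_j}\to\kappa\omega$ and $\omega'_{R_j}\to\kappa'\omega'$. Let $\xi_0$ be any Lebesgue point of $k$, and zoom along the points at distance $R_j$ on the ray to $\xi_0$. By Lemma~\ref{lebesgue} and Proposition~\ref{key}, $k(\xi_0)=\kappa'/\kappa$. So $k$ is almost everywhere equal to a constant $k_0$. Proposition~\ref{key} therefore applies to \emph{every} zoom, always with the same $\lambda_0=-\log k_0$.

If (i) failed along a sequence $y_j\to\infty$, the isometries $g_j'fg_j^{-1}$ would contradict this for large $j$ in a subsequence.

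For (ii), let $\xi_j\neq\zeta_j$ with $R_j=(\xi_j|\zeta_j)\to\infty$. Zoom along the points $y_j$ at distance $R_j$ on the rays to $\xi_j$. The rays from $o$ to $\xi_j$ and to $\zeta_j$ both pass within $C$ of $y_j$. So along a subsequence $g_j^{-1}\xi_j\to\xi$ and $g_j^{-1}\zeta_j\to\zeta$, with $\xi,\zeta\neq\eta$. By (\ref{bracket}), $[\xi,\zeta]=0$ and $(\psi\xi_j|\psi\zeta_j)-R_j\to[f\xi,f\zeta]$. The latter equals $\lambda_0$ by (\ref{final}) and continuity.
\end{proof}

\section{Proofs of the main results}\label{proofs}

To pass from local isometries to a global one, we use two known theorems.
\begin{itemize}
\item (Farb and Weinberger \cite{FW}.) Let a closed aspherical Riemannian manifold of dimension at least $2$ have word hyperbolic fundamental group. If the isometry group of its universal cover is not discrete, then that cover is a symmetric space of negative curvature.
\item (The Liouville theorem; see \cite{Pa}, and also \cite{CO}.) Let $X$ be a symmetric space of negative curvature other than the hyperbolic plane. Every homeomorphism of $\partial X$ which is $1$-quasiconformal for the Carnot--Carath\'eodory metric is the boundary map of an isometry of $X$.
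\end{itemize}

\begin{lem}\label{global}
There is an isometry $F:X\to X'$ with boundary map $\psi$, and $F(o)=o'$.
\end{lem}

\begin{proof}
By Corollary~\ref{asymptotic}(i), $X$ and $X'$ are isometric.

Suppose first that the isometry group of $X$ is discrete. Since it is also cocompact, there is $\eps>0$ such that each nontrivial isometry moves some point of every unit ball by more than $2\eps$. With this $\eps$ in Corollary~\ref{asymptotic}(i), we get $F_y=F_z$ whenever $d(y,z)\le1$ and $|y|,|z|$ are large. The complement of a ball is connected, because $n\ge2$. So $F_y$ is a single isometry $F$ for all large $|y|$, and its boundary map is $\psi$.

Otherwise $X$ is symmetric, and we identify $(X',o')$ with $(X,o)$. Let $-a^2$ be the largest sectional curvature. Then $e^{-a(\xi|\zeta)}$ is a metric on $\partial X$ \cite{Bo}. Its length metric is a multiple of the standard Carnot--Carath\'eodory metric, which in the real hyperbolic case is the round one. By Corollary~\ref{asymptotic}(ii), $\psi$ multiplies the lengths of all curves by $e^{-a\lambda_0}$, so it is a similarity of this length metric. For the hyperbolic plane, $\psi$ is therefore a rotation or a reflection. In the other cases the Liouville theorem provides $F$.

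Let $z=F^{-1}(o')$. By (\ref{products}), $(\psi\xi|\psi\zeta)-(\xi|\zeta)=\frac12(\beta_\xi(z)+\beta_\zeta(z))$. Letting $\zeta\to\xi$ gives $\beta_\xi(z)=\lambda_0$ for all $\xi$. But $\beta_\xi(z)$ takes both values $\pm|z|$, so $z=o$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
A homothety preserves mediatrices, so (b) implies (a). Assume (a), and identify $X'$ with $X$ by the map of Lemma~\ref{global}. Then $o'=o$ and $\psi$ is the identity. We must show that $S=S'$.

Letting $x\to\xi$ in (\ref{sign}) shows that, for all but finitely many $s$,
\begin{equation}\label{samesign}
\beta_\xi(s)\,\beta_\xi(\phi s)\ge0\qquad\text{for all }\xi\in\partial X.
\end{equation}
Suppose that such an $s$ has $\phi s\ne s$. Name these two points $a$ and $c$, with $|a|\le|c|$. The set $V=\{\xi:\beta_\xi(a)<\beta_\xi(c)\}$ is connected by Lemma~\ref{mediatrix}. By (\ref{samesign}), it is the disjoint union of its closed subsets $\{\beta_\xi(a)\ge0\}$ and $\{\beta_\xi(c)\le0\}$.

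Let $\xi_0$ be the end of the ray from $c$ through $o$. Then $\beta_{\xi_0}(a)\le|a|\le|c|=\beta_{\xi_0}(c)$, and by (\ref{sup}) equality throughout would force $a=c$. So $\xi_0$ lies in $V$, and not in the second subset. The second subset is therefore empty, that is,
\begin{equation}\label{middle}
\beta_\xi(a)<\beta_\xi(c)\quad\Longrightarrow\quad\beta_\xi(o)\le\beta_\xi(a).
\end{equation}

Suppose there are infinitely many such pairs. Move the triples $(a,c,o)$ by elements of $\Gamma$, and pass to a subsequence. We obtain triples $(a_j,c_j,z_j)$ satisfying (\ref{middle}) with $z_j$ in place of $o$, such that
\[ a_j\to a\in X,\qquad c_j\to c\in\bar X,\qquad z_j\to\eta\in\partial X,\qquad v(a_j,c_j)\to v. \]
Take $\xi\ne\eta$ with $v(a,\xi)$ close to $-v$. Then $\beta_\xi(a_j)<\beta_\xi(c_j)$ for large $j$. Indeed, if $c=a$, the derivative of $\beta_\xi$ along the segment from $a_j$ to $c_j$ is close to $1$. If $c\in X\setminus\{a\}$, then $\beta_\xi(c)-\beta_\xi(a)$ is close to $d(a,c)$. If $c\in\partial X$, then $\beta_\xi(c_j)\to\infty$. However, $\beta_\xi(z_j)\to\infty$ while $\beta_\xi(a_j)$ is bounded, which contradicts (\ref{middle}).

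Thus $\phi s=s$ for all but finitely many $s$, and $S$ agrees with $S'$ outside a bounded set. Take $s_j\in S\cap S'$ tending to infinity, and write $s_j=\gamma_jo=\gamma_j'o$ with $\gamma_j\in\Gamma$ and $\gamma_j'\in\Gamma'$. The isometry $\rho_j=\gamma_j'^{-1}\gamma_j$ fixes $o$, and maps $S\cap N_{r_j}(o)$ onto $S'\cap N_{r_j}(o)$ for some $r_j\to\infty$.

The set $S$ accumulates at every point of $\partial X$, so finitely many of the vectors $v(o,s)$ span $T_oX$. An isometry fixing $o$ is determined by the images of the corresponding points. Hence the $\rho_j$ take only finitely many values. A value which occurs infinitely often maps $S$ onto $S'$. For such $j$ we have $S=\gamma_jS=\gamma_j'\rho_jS=\gamma_j'S'=S'$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
By Theorem~\ref{main} we may take $X'=X$, $o'=o$ and $S'=S$. Let $\Gamma_S$ be the group of isometries preserving $S$. By the spanning argument just used, the stabilizer of $o$ in $\Gamma_S$ has finite order $\ell$. Both $\Gamma$ and $\Gamma'$ act simply transitively on $S$, so both have index $\ell$ in $\Gamma_S$. Hence $X/(\Gamma\cap\Gamma')$ is a common finite cover. The finitely generated group $\Gamma_S$ has only finitely many subgroups of index $\ell$. This proves (i).

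For (ii), first note that an isometry $g$ commuting with a subgroup of finite index in $\Gamma$ is trivial. It has bounded displacement, so it fixes $\partial X$ pointwise, and $\beta_\xi\circ g=\beta_\xi+\beta_\xi(go)$. Composing with $g$ does not change $\min(\beta_\xi+\beta_\zeta)$, so $\beta_\xi(go)+\beta_\zeta(go)=0$ for all $\xi\ne\zeta$. Hence $\beta_\xi(go)=0$ for all $\xi$, and $go=o$. Since $g$ then fixes every $v(o,\xi)$, it is the identity.

Let $\mathcal N$ be the set of isometries which normalize some subgroup of finite index in $\Gamma$. There are countably many such subgroups, each with countably many automorphisms. By the previous paragraph, $\mathcal N$ is countable. The fixed sets of its nontrivial elements project to a countable union of submanifolds of $M$ of positive codimension. Now $\Gamma_S\subset\mathcal N$, because $\Gamma$ contains a normal subgroup of finite index in $\Gamma_S$. So if $p$ avoids this union, then $\ell=1$ and $\Gamma'=\Gamma_S=\Gamma$.

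A focal equivalence gives (a) at every point of $M$, so (iii) follows from (ii).
\end{proof}

\section{Two examples}

\begin{exam}
The exceptional base points in Corollary~\ref{cor}(ii) do occur. Tile the hyperbolic plane by regular octagons with angles $\pi/4$, and let $o$ be the center of one tile. Glue its sides according to the word $aba^{-1}b^{-1}cdc^{-1}d^{-1}$, or according to $aabbccdd$. In both cases the eight vertices are identified to one point with total angle $2\pi$. By Poincar\'e's polygon theorem we obtain two closed hyperbolic surfaces, whose groups act simply transitively on the tiles. For both, $S$ is the set of centers of the tiles. So the two surfaces have the same web, although only one of them is orientable.
\end{exam}

\begin{exam}
Some restriction on conjugate points is needed in Theorem~\ref{main}. As observed in \cite{KMP}, the focal decomposition at a pole of an ellipsoid of revolution is the same as that of a round sphere.
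\end{exam}

Our proof uses hyperbolicity throughout, and it does not decide Kwakkel's problem for nonpositively curved manifolds whose fundamental group is not word hyperbolic. Since flat tori are rigid by \cite{KMP}, it is natural to ask whether Theorem~\ref{main} holds for all closed manifolds without conjugate points.

\end{document}
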